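\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\D{\mathscr D}
\def\E{\mathscr E}
\def\RE{\mathbb R}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\wh{\widehat}
\def\ep{\epsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Distributional potentials and norm resolvent limits]
{Schr\"odinger operators with distributional potentials: Existence and uniqueness of the norm resolvent limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real, compactly supported Schwartz distributions $V$ on $\RE^d$ for which there is a continuous family of regular potentials that tends to $V$ and whose Schr\"odinger operators converge in the norm resolvent sense. Nothing is assumed about the shape of the family. For $d\ge3$ it exists if and only if the quadratic form of $-\Delta+V$ is bounded below and has a local compactness property. For $d=2$ it exists if and only if the form is bounded below after finitely many Dirac masses are added to $V$. For $d=1$ it exists if and only if the form has finite index on bounded intervals at every energy, and $V$ is then of class $\H^{-1}$ outside a finite set. We also determine, in every dimension, the distributions for which all mollifications converge. On the line they are exactly the elements of $\H^{-1}$. The limit is defined intrinsically by $V$, and its action is obtained in terms of Schwartz distributions. Finally, the results are applied to the $\delta$ and $\delta'$ potentials.
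\end{abstract}

\maketitle

\section{Introduction.}

Let $\wh H_0=-\Delta$ be the free Schr\"odinger operator in $\L^2(\RE^d)$, and let $V$ be a real Schwartz distribution of compact support. Sums $\wh H_0+V$ describe interactions concentrated on points, curves or surfaces, and underlie many solvable models of quantum mechanics \cite{AGHH}. In general $V$ cannot be multiplied by a wave function, and there are two customary ways of giving the sum a meaning. One may look for an {\it intrinsic} definition, written in terms of $V$ alone. Or one may introduce regular potentials,
\begin{equation}\label{reg}
\wh H_\ep=\wh H_0+V_\ep \quad , \quad V_\ep\longrightarrow V \ \text{ in } \D' \ \text{ as } \ep\downarrow0 ,
\end{equation}
and pass to the limit in the norm resolvent sense.

For $d=1$ and $V$ supported at a point, Dias, Jorge and Prata \cite{DJP} built intrinsic operators from a product of distributions, and compared them with such limits for $\delta$ and $\delta'$. The problem behind their work is to decide when an intrinsic formulation exists and agrees with a norm resolvent limit. We study it here for an arbitrary $V$ and an arbitrary dimension.

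Let us make the problem precise. A {\it regularization} of $V$ is any family of bounded real potentials as in \eqref{reg} that depends continuously on $\ep$ and is supported in a fixed ball. This covers mollifications, scaled wells and barriers, and constructions with several scales. There are two questions.

\smallskip
(Q1) For which $V$ does {\it at least one} regularization converge?

(Q2) For which $V$ do {\it all} the mollifications $V*\rho$ give a limit, as the support of the probability density $\rho$ shrinks to the origin?
\smallskip

Several sufficient conditions are known. On the line, the resolvent depends continuously on $V\in\H^{-1}$, as shown by Savchuk and Shkalikov \cite{SS} and by Hryniv and Mykytyuk \cite{HM}. In higher dimensions there is the theory of form bounded distributions \cite{HS}, which were characterized by Maz'ya and Verbitsky \cite{MV1,MV2}, and there are approximation theorems for $\delta$ potentials on hypersurfaces \cite{BEHL}.

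Outside these classes, particular families have been studied. The scaled approximations of $\delta'$ on the line converge, but the limit depends on their shape \cite{Gol,GH,Zol}. Point interactions in two and three dimensions are obtained by letting the coupling constant tend to zero \cite{AGHH,BF}. Lotoreichik and Post \cite{LP} showed by an example that norm resolvent convergence can fail for potentials squeezed at the boundary of a domain. We know of no earlier condition on $V$ that is necessary for the convergence of an arbitrary regularization, and of no earlier characterization for either question.

The main goal of this paper is to answer both. The answers involve only the form
\begin{equation}\label{form}
q_V(f)=\|\nabla f\|^2+\langle V,|f|^2\rangle \quad , \quad f\in\D ,
\end{equation}
which makes sense for every distribution. We call $V$ {\it semibounded} if $q_V$ is bounded below. We call it {\it locally discrete} if $q_V-E\|\cdot\|^2$ has finite negative index on every ball, for every real $E$. Theorems \ref{MainA} and \ref{MainB} then give the following necessary and sufficient conditions.

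\medskip
\begin{center}
\begin{tabular}{l|p{5.2cm}|p{4.6cm}}
 & some regularization converges & all mollifications converge\\ \hline
$d=1$ & $V$ is locally discrete & $V\in\H^{-1}$\\[3pt]
$d=2$ & $V$ plus finitely many Dirac masses is semibounded & $V$ is semibounded\\[3pt]
$d\ge3$ & $V$ is semibounded and locally discrete & $V$ is semibounded and locally discrete
\end{tabular}
\end{center}
\medskip

For the distributions in the last column, the limit is an intrinsic operator $\wh H_V$ whose action in $\D'$ we compute. Thus $\H^{-1}$ is the exact range of the one-dimensional theory of mollified potentials. A distribution on the line that has any convergent regularization can leave $\H^{-1}$ only at finitely many points. For $d\ge3$, the convergence of a single regularization, of any kind, forces that of all mollifications. In particular, no regularization of $-\delta$ converges in $\RE^3$, and none of a $\delta'$ potential on a hypersurface converges for $d\ge2$.

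The necessity proofs rest on two facts. First, eigenvalues cannot cross a gap of the limit spectrum, so their number below some negative level stays bounded. Second, a bound on this number limits the negative mass that a potential can concentrate at a point. The latter is a local relative of the eigenvalue bounds of Grigor'yan, Netrusov and Yau \cite{GNY} and of Grigor'yan, Nadirashvili and Sire \cite{GNS}, and we prove it directly. Continuity in $\ep$ enters only through the first fact. For sequences, the necessary conditions are therefore obtained under the hypothesis that the number of eigenvalues stays bounded. Complex potentials and divergent additive counterterms are not considered.

In section 2 we review the properties of $q_V$. In section 3 we construct the intrinsic operator and prove that mollifications converge to it. Section 4 contains the necessary conditions. In section 5 we answer (Q1), and show that the intrinsic operators are the largest possible limits. In section 6 we answer (Q2), and also treat mollifiers that change sign and, on the line, weak resolvent convergence. Section 7 is devoted to the $\delta$ and $\delta'$ potentials.

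\bigskip
\noindent\textbf{Notation}. Operators carry a hat, and s.a. stands for self-adjoint. We write $\D(\Omega)$ for the test functions on an open set $\Omega$ and $\H^s$ for the Sobolev spaces, omitting $\Omega$ when it is $\RE^d$. The norm of $\L^2$ is $\|\cdot\|$. Throughout, $V$ belongs to the space $\E'$ of {\it real} distributions of compact support. A {\it regular potential} is a bounded real function $W$ of compact support, and $\wh R_W=(\wh H_0+W-i)^{-1}$. Balls are open, $\delta_p$ is the Dirac measure at $p$, and $\rho_\ep(x)=\ep^{-d}\rho(x/\ep)$. The constant $C$ may change from line to line.

\section{The quadratic form of a distribution}

In this section we collect the properties of the form \eqref{form} that are needed later.

\begin{definition}
Let $\Omega$ be open and $E\in\RE$.

(1) The {\it index} $N(V,E,\Omega)$ is the supremum of the dimensions of the subspaces of $\D(\Omega)$ on which $q_V(f)<E\|f\|^2$ for all $f\ne0$. We write $N(V,E)$ when $\Omega=\RE^d$.

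(2) $V$ is {\it semibounded on} $\Omega$ if $N(V,E,\Omega)=0$ for some $E$, and {\it semibounded} if this holds for $\Omega=\RE^d$.

(3) $V$ is {\it locally discrete} if $N(V,E,B)<\infty$ for all $E\in\RE$ and all balls $B$.
\end{definition}

These notions have the following elementary properties.

\smallskip
(a) The index is nondecreasing in $E$ and in $\Omega$, and superadditive over disjoint open sets. If $V_n\to V$ in $\D'$, the forms converge uniformly on bounded sets of each finite-dimensional subspace of $\D$. Hence $N(V,E,\Omega)\le\liminf N(V_n,E,\Omega)$. For a regular potential $W$ and $E<0$, the index $N(W,E)$ is the number of eigenvalues of $\wh H_0+W$ below $E$, and is finite.

\smallskip
(b) If finitely many smooth real functions satisfy $\sum\chi_j^2=1$, we have the IMS formula \cite{CFKS}
\begin{equation}\label{IMS}
q_V(f)=\sum_j q_V(\chi_jf)-\sum_j\int|\nabla\chi_j|^2|f|^2 .
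\end{equation}
Since $\supp V$ is compact, $V$ is therefore semibounded on $\Omega$ as soon as every point of $\RE^d$ has a neighborhood $\Xi$ such that $V$ is semibounded on $\Xi\cap\Omega$.

\smallskip
(c) Let $d\ge2$ and let $P$ be a finite set. Points have zero capacity, so there are smooth functions $\theta_r:\RE^d\to[0,\pi/2]$, equal to $\pi/2$ near $P$ and supported in $\bigcup_{p\in P}B(p,r)$, with $\|\nabla\theta_r\|\to0$ as $r\downarrow0$. For fixed $f\in\D$ we have $f\cos\theta_r\in\D(\RE^d\setminus P)$, $f\sin\theta_r\to0$ in $\H^1$, and
\begin{equation}\label{cut}
q_V(f)=q_V(f\cos\theta_r)+q_V(f\sin\theta_r)+o(1).
\end{equation}

(d) If $\rho\in\D$ is real and $\int\rho=1$, then
\begin{equation}\label{avg}
q_{V*\rho}(f)=\int q_V\big(f(\cdot+y)\big)\rho(y)\,dy .
\end{equation}

(e) If $V$ is semibounded on $\Omega$, we fix $\kappa>0$ such that
$$
q^+(f):=q_V(f)+\kappa\|f\|^2\ge\|f\|^2 \quad , \quad f\in\D(\Omega).
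$$
Then $N(V,E,\Omega\cap B)$ is finite for all $E$ iff the set $\{f\in\D(\Omega\cap B):q^+(f)\le1\}$ is precompact in $\L^2$. This is the min-max principle for the canonical map from the $q^+$-completion of $\D(\Omega\cap B)$ into $\L^2$.

\begin{lemma}\label{finite}
If $N(V,E,B)<\infty$ for some $E$ and some ball $B\supset\supp V$, then $V$ is semibounded on $\RE^d\setminus P$ for some finite set $P$.
\end{lemma}

\begin{proof}
Each $x\in\supp V$ lies in a ball $B_x\subset B$ with $N(V,E,B_x\setminus\{x\})=0$. Otherwise we could choose, in successively smaller punctured balls, infinitely many functions with disjoint supports and $q_V(f)<E\|f\|^2$. Cover $\supp V$ by finitely many $B_x$, let $P$ consist of the corresponding points $x$, and use (b).
\end{proof}

The next representation is known; see \cite{KPST} for $d=1$ and \cite{JMV} in general. We include the proof.

\begin{lemma}\label{riccati}
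If $V$ is semibounded on $\Omega$, there are a real vector field $\Gamma\in\L^2_\loc(\Omega)$ and a Radon measure $\mu\ge0$ on $\Omega$ such that
\begin{equation}\label{ric}
V+\kappa=\dv\Gamma+|\Gamma|^2+\mu \quad\text{in }\Omega .
\end{equation}
Equivalently, with $\nabla_\Gamma f=\nabla f-\Gamma f$,
$$
q^+(f)=\|\nabla_\Gamma f\|^2+\int|f|^2d\mu \quad , \quad f\in\D(\Omega).
$$
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by smooth open sets $\Omega_n\Subset\Omega$. Let $W_n=V*\rho_n+\kappa$, where the probability densities $\rho_n\in\D$ have supports shrinking to the origin sufficiently fast. By \eqref{avg}, the Dirichlet realization of $-\Delta+W_n$ in $\Omega_n$ is strictly positive. So the solution of $\Delta u_n=W_nu_n$ with boundary value $1$ is positive, and $\Gamma_n=\nabla\log u_n$ satisfies $W_n=\dv\Gamma_n+|\Gamma_n|^2$. Testing with $\phi^2$, for real $\phi\in\D(\Omega_n)$, gives
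$$
\tfrac12\int|\Gamma_n|^2\phi^2\le\langle W_n,\phi^2\rangle+2\|\nabla\phi\|^2 .
$$
Along a subsequence, $\Gamma_n\rightharpoonup\Gamma$ in $\L^2_\loc(\Omega)$ and $|\Gamma_n|^2\to|\Gamma|^2+\mu$ as measures. Weak lower semicontinuity gives $\mu\ge0$.
\end{proof}

\begin{corollary}\label{low}
(1) Let $d=1$. If $V$ is semibounded on $\Omega$, then $V\in\H^{-1}_\loc(\Omega)$. Moreover, $V$ is semibounded iff $V\in\H^{-1}$.

(2) If $d\le2$, every semibounded $V$ is locally discrete.
\end{corollary}

\begin{proof}
On the line, Radon measures belong to $\H^{-1}_\loc$, so \eqref{ric} gives $V\in\H^{-1}_\loc(\Omega)$. Conversely, $V\in\H^{-1}$ has form bound zero relative to $\wh H_0$. Then $q^+$ is equivalent to the squared $\H^1$ norm. This proves (1), and also (2) for $d=1$.

Let $d=2$ and $f\in\D(B)$. The Sobolev and H\"older inequalities give
$$
\|f\|_{\L^4}\le C\|\nabla f\|_{\L^{4/3}}\le C\big(|B|^{1/4}\|\nabla_\Gamma f\|+\|\Gamma\|_{\L^2(B)}\|f\|_{\L^4}\big).
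$$
If $B$ is small, the last term can be absorbed, and $\|\nabla f\|_{\L^{4/3}}\le C\|\nabla_\Gamma f\|$. A partition of unity then yields $\|\nabla f\|_{\L^{4/3}}^2\le C_B\,q^+(f)$ on any ball. We conclude by the Rellich--Kondrachov theorem and (e).
\end{proof}

Statement (2) fails for $d\ge3$. Take disjoint balls $B(x_j,4r_j)$ in a bounded set, with $r_j=e^{-j}$, and a real $\zeta\in\D(\{1<|x|<4\})$ equal to $1$ for $2\le|x|\le3$. Then $F=-\sum_j j\,\zeta((x-x_j)/r_j)$ is in $\H^1$, and $V=\Delta F+|\nabla F|^2$ has $q_V\ge0$. Let $\chi\in\D(B(0,3))$ equal $1$ on $B(0,2)$. The functions $f_j=e^F\chi((x-x_j)/r_j)$ have disjoint supports and satisfy $q_V(f_j)=Cr_j^d\le C'\|f_j\|^2$. So $V$ is not locally discrete.

\section{The intrinsic Schr\"odinger operator}

In this section $P$ is a finite set, possibly empty, and $V$ is semibounded on $\Omega=\RE^d\setminus P$. The form $q_V$ need not be closable. As in \cite{Simon}, we consider its lower semicontinuous envelope
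$$
\bar q(\psi)=\inf\big\{\liminf q_V(f_n):\ f_n\in\D(\Omega),\ f_n\to\psi\text{ in }\L^2\big\},
$$
which depends only on $V$ and $P$.

Let $\Gamma$ and $\mu$ be as in Lemma \ref{riccati}. A set is {\it polar} if its $\H^1$ capacity is zero. By \cite{FST}, we have $\mu=\mu_0+\mu_s$, where $\mu_0\ge0$ vanishes on polar sets and $\mu_s\ge0$ is carried by a polar set.

\begin{theorem}\label{intrinsic}
The form
$$
q^0(f)=\|\nabla_\Gamma f\|^2+\int|f|^2d\mu_0-\kappa\|f\|^2 \quad , \quad f\in\D(\Omega),
$$
is closable and its closure is $\bar q$. The associated s.a. operator $\wh H_{V,P}$ acts as
\begin{equation}\label{action}
\wh H_{V,P}\,\psi=-\dv(\nabla_\Gamma\psi)-\Gamma\cdot\nabla_\Gamma\psi+\psi\mu_0-\kappa\psi \quad\text{in }\D'(\Omega).
\end{equation}
Its domain consists of the elements of the form domain for which this distribution is in $\L^2$. If $d\ge2$, the operator does not change when $P$ is enlarged.
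\end{theorem}

\begin{proof}
Let $f_n\to0$ in $\L^2$ be a Cauchy sequence for $q^0+\kappa\|\cdot\|^2$. Then $\nabla_\Gamma f_n\to0$ in $\D'(\Omega)$, and hence in $\L^2$. The functions $g_n=\min(|f_n|,1)$ satisfy $|\nabla g_n|\le|\nabla_\Gamma f_n|+|\Gamma|g_n$. By dominated convergence, $g_n\to0$ in $\H^1_\loc(\Omega)$. A subsequence then tends to zero outside a polar set, and so the limit of $f_n$ in $\L^2(\mu_0)$ is zero. Thus $q^0$ is closable. Its closure is lower semicontinuous and $q^0\le q_V$, so the closure is at most $\bar q$.

Conversely, let $f\in\D(\Omega)$ and $\eta>0$. Choose a compact polar set $K$ with $\int_{\Omega\setminus K}|f|^2d\mu_s<\eta$. Choose smooth functions $0\le\chi_n\le1$ that vanish near $K$, with $1-\chi_n\to0$ in $\H^1$. Then $\nabla_\Gamma(\chi_nf)\to\nabla_\Gamma f$ in $\L^2$, and $\limsup q_V(\chi_nf)\le q^0(f)+\eta$. Hence $\bar q\le q^0$ on $\D(\Omega)$, and by semicontinuity $\bar q$ is at most the closure of $q^0$.

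Each $\psi$ in the form domain has $\nabla_\Gamma\psi\in\L^2$, and determines an element of $\L^2(\mu_0)$ as the limit of its approximating test functions. All the products in \eqref{action} are therefore classical. Since $\D(\Omega)$ is a form core, the description of the operator follows.

Finally, let $d\ge2$ and apply \eqref{cut} to the added points. For $f\in\D(\Omega)$ we get $\limsup q_V(f\cos\theta_r)\le q_V(f)$, so the envelope is unchanged.
\end{proof}

When $V$ is semibounded we write $\wh H_V=\wh H_{V,\emptyset}$. To prove norm convergence we shall use the following criterion.

\begin{lemma}\label{criterion}
Let $z\notin[0,\infty)$, and let $\wh T_n$, $\wh T$ be uniformly bounded operators on $\L^2$. Assume that $(-\Delta-z)\wh T_ng=g$ outside a fixed ball, for all $n$ and $g$. Assume also that $\wh T_ng_n\to\wh Tg$ in $\L^2_\loc$ whenever $g_n\rightharpoonup g$. Then $\|\wh T_n-\wh T\|\to0$.
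\end{lemma}

\begin{proof}
Put $\wh G=(\wh H_0-z)^{-1}$, $\wh K_n=\wh T_n-\wh G$ and $\wh K=\wh T-\wh G$. If $\chi\in\D$ equals $1$ near the closure of the ball, then
$$
\wh K_ng=\chi\wh T_ng+\wh G[\Delta,\chi]\wh T_ng-\wh G\chi g .
$$
The operator $\wh G\chi$ is compact, and $\wh G[\Delta,\chi]$ is bounded and involves only values on $\supp\chi$. Hence $g_n\rightharpoonup g$ implies $\wh K_ng_n\to\wh Kg$ in $\L^2$, and the same holds along any subsequence of the operators. Choosing $m_n\uparrow\infty$ with $\|\wh K_{m_n}g_n-\wh Kg_n\|\le1/n$, we find that $\wh Kg_n\to\wh Kg$ as well. So $(\wh K_n-\wh K)g_n\to0$ for every weakly convergent sequence. Weak compactness of the unit ball finishes the proof.
\end{proof}

An {\it approximate identity} is a sequence of probability densities $\rho_n\in\D$, supported in a common ball, with $\rho_n\to\delta$ in $\D'$. It is a {\it $\delta$-sequence} if the supports shrink to the origin. Sequences of this kind are standard in the multiplication of distributions \cite{Ober}.

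\begin{theorem}\label{mollify}
Let $(\rho_n)$ be an approximate identity. Let $\Omega_n\subset\Omega$ be open sets, with complements in a common ball, such that $\Omega_n-\supp\rho_n\subset\Omega$ and every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. Let $\wh H_n$ be the Dirichlet realization of $-\Delta+V*\rho_n$ in $\Omega_n$, and extend its resolvent by zero.

Then the resolvents of $\wh H_n$ converge strongly to that of $\wh H_{V,P}$. They converge in norm if $V$ is locally discrete. In particular, for $P=\emptyset$ this applies to $\wh H_n=\wh H_0+V*\rho_n$.
\end{theorem}

\begin{proof}
Put $q_n^+=q_{V*\rho_n}+\kappa\|\cdot\|^2$ on the form core $\D(\Omega_n)$. By \eqref{avg}, $q_n^+\ge\|\cdot\|^2$. Choose $\eta_n\downarrow0$ such that the mass of $\rho_n$ in $B(0,\eta_n)$ tends to $1$. Given $f_n\in\D(\Omega_n)$, formula \eqref{avg} provides $y_n\in\supp\rho_n$ with $|y_n|<\eta_n$ and
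\begin{equation}\label{shift}
q^+\big(f_n(\cdot+y_n)\big)\le(1+o(1))\,q_n^+(f_n).
\end{equation}
If $f_n\rightharpoonup\psi$, the translates also tend weakly to $\psi$. Closed nonnegative forms are weakly lower semicontinuous, so
$$
\liminf q_n^+(f_n)\ge\bar q(\psi)+\kappa\|\psi\|^2 .
$$
On the other hand, $q_n^+(f)\to q^+(f)$ for each $f\in\D(\Omega)$. By the definition of $\bar q$ and a diagonal argument, every $\psi$ is the strong limit of a sequence for which the last bound is attained. This is Mosco convergence of the forms, which is equivalent to strong convergence of the resolvents \cite{Mosco}.

Now let $V$ be locally discrete and $g_n\rightharpoonup g$. Since the resolvents at $-\kappa$ are s.a. and converge strongly,
$$
\psi_n=(\wh H_n+\kappa)^{-1}g_n\rightharpoonup(\wh H_{V,P}+\kappa)^{-1}g .
$$
Choose $f_n\in\D(\Omega_n)$ with $\|f_n-\psi_n\|\to0$ and $q_n^+(f_n)$ bounded. By \eqref{shift} and Lemma \ref{riccati}, $q^+(\chi f_n(\cdot+y_n))$ is bounded for each $\chi\in\D$. By (e), the translates are precompact in $\L^2_\loc$, and hence so is $(\psi_n)$. Lemma \ref{criterion} applies with $z=-\kappa$.
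\end{proof}

\section{Convergent regularizations: General results}

In this section we find the restrictions that a convergent regularization imposes on $V$.

\begin{definition}
A {\it regularization} of $V$ is a family $(V_\ep)_{0<\ep\le1}$ of regular potentials, supported in a common ball and weak-$*$ continuous in $\L^\infty$ as a function of $\ep$, with $V_\ep\to V$ in $\D'$ as $\ep\downarrow0$. It is {\it convergent} if $\wh R_{V_\ep}$ has a limit in operator norm.
\end{definition}

We do not require the limit to be the resolvent of an operator. Notice that $\|V_\ep\|_\infty$ is bounded on compact subsets of $(0,1]$, by the uniform boundedness principle.

\begin{lemma}\label{flow}
Let $\wh R$ be a norm limit of resolvents of regular potentials. There are $E<0$ and $\eta>0$ with the following property. If $(W_t)$ is a weak-$*$ continuous path of regular potentials, supported in a common ball and with $\|\wh R_{W_t}-\wh R\|<\eta$, then $N(W_t,E)$ does not depend on $t$.
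\end{lemma}

\begin{proof}
The operator $\wh R$ is normal, and it differs from $(\wh H_0-i)^{-1}$ by a compact operator. So its spectral points of the form $(E-i)^{-1}$, $E<0$, are isolated. Choose $E<0$ such that $(E-i)^{-1}$ is not in its spectrum. For small $\eta$, the number $E$ is then not an eigenvalue of any $\wh H_0+W_t$.

By Rellich's theorem, multiplication by $W_t$ is norm continuous in $t$ as a map $\H^1\to\H^{-1}$. The min-max values of $\wh H_0+W_t$ are therefore continuous in $t$, and none of them crosses $E$.
\end{proof}

The next lemma is the source of the dependence on the dimension. Its constant does not depend on the size of the potential.

\begin{lemma}\label{key}
Let $d\ge2$. There are constants $c_k$, depending only on $k$ and $d$, with the following property. If $W\in\L^\infty$ is real, $\Omega$ is an open subset of a ball of radius $r$, and $N(W,0,\Omega)\le k$, then
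$$
q_W(f)\ge-c_k\,r^{d-2}\|f\|_\infty^2 \quad , \quad f\in\D(\Omega).
$$
\end{lemma}

\begin{proof}
Fix a smooth partition $\sum_{j=0}^M\chi_j^2=1$ of $\RE^d$ such that $\chi_0$ vanishes near $\overline{B(0,2)}$ and each of $\chi_1,\dots,\chi_M$ is supported in a ball of radius $1/2$. Put $A=\sum_j\|\nabla\chi_j\|^2$, $c_0=0$ and $c_k=Mc_{k-1}+A$.

We argue by induction. The case $k=0$ is trivial, and we may assume that $N(W,0,\Omega)=k\ge1$. Let $s$ be the infimum of the radii of the balls $B$ with $N(W,0,\Omega\cap B)=k$. Then $s\le r$. Also $s>0$, because $W$ is bounded and so small balls have index zero.

Choose $x_0$ with $N(W,0,\Omega\cap B(x_0,2s))=k$, and put $\xi_j(x)=\chi_j((x-x_0)/s)$. By superadditivity, the index of $\Omega\setminus\overline{B(x_0,2s)}$ is zero, so $q_W(\xi_0f)\ge0$. For $j\ge1$, the function $\xi_jf$ is supported in the intersection of $\Omega$ with a ball of radius $s/2$. By the definition of $s$, this set has index at most $k-1$. Formula \eqref{IMS} and the induction hypothesis give
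$$
q_W(f)\ge-\big(Mc_{k-1}(s/2)^{d-2}+As^{d-2}\big)\|f\|_\infty^2\ge-c_k\,r^{d-2}\|f\|_\infty^2 . \qedhere
$$
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{necessary}
Let $W_n$ be regular potentials with $W_n\to V$ in $\D'$, and assume that $N(W_n,E)\le k$ for some fixed $E<0$ and $k$. Then:

(1) $V$ is semibounded on $\RE^d\setminus P$ for some finite set $P$.

(2) If $d=2$, then $V+c_k\sum_{p\in P}\delta_p$ is semibounded.

(3) If $d\ge3$, then $V$ is semibounded.

(4) If $\wh R_{W_n}$ converges in norm, then $V$ is locally discrete.

\noindent All four conclusions hold when $V$ has a convergent regularization.
\end{theorem}

\begin{proof}
By (a) we have $N(V,E)\le k$, and (1) follows from Lemma \ref{finite}.

Let $d\ge2$. Applying Lemma \ref{key} to $W_n-E$ and letting $n\to\infty$, we get
$$
q_V(g)\ge E\|g\|^2-c_k\,r^{d-2}\|g\|_\infty^2 \quad , \quad g\in\D(B(p,r)).
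$$
Fix $f\in\D$. In \eqref{cut}, estimate the first term by (1), and apply this inequality to the part of $f\sin\theta_r$ near each $p\in P$. With $C$ independent of $f$ and $r$, we obtain
$$
q_V(f)\ge-C\|f\|^2-c_k\,r^{d-2}\sum_{p\in P}\sup_{B(p,r)}|f|^2+o(1).
$$
Letting $r\downarrow0$ proves (2) and (3).

For (4), let $\wh R$ be the limit, let $B$ be a ball and let $A>0$. The restriction of $\wh R$ to $\L^2(B)$ is compact, being a norm limit of compact operators. Let $\mathcal X\subset\D(B)$ be a finite-dimensional subspace on which $q_V<A\|\cdot\|^2$. For large $n$, the same inequality holds for $q_{W_n}$. Let $\mathcal X_n\subset\mathcal X$ be the subspace orthogonal to the eigenfunctions of $\wh H_0+W_n$ with eigenvalues below $E$. Its codimension is at most $k$.

The spectral measure of a unit vector $f\in\mathcal X_n$ is carried by $[E,\infty)$ and has mean less than $A$. At least half of its mass lies in $[E,2A-E]$, so $\|\wh R_{W_n}f\|\ge2b$, where $b>0$ depends only on $A$ and $E$. For large $n$ it follows that $\|\wh Rf\|\ge b\|f\|$ on $\mathcal X_n$. By compactness, $\dim\mathcal X_n$ is bounded in terms of $\wh R$, $B$ and $b$ alone. Hence $N(V,A,B)<\infty$.

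Finally, along a convergent regularization, Lemma \ref{flow} shows that $N(V_\ep,E)$ is constant for small $\ep$. We may then take $W_n=V_{1/n}$ with $n$ large.
\end{proof}

\section{Existence of a convergent regularization}

We now show that the conditions of Theorem \ref{necessary} are sufficient. The exceptional points in dimensions one and two require two preliminary constructions. The first is of a classical type, cf. \cite[Chapter I.5]{AGHH}.

\begin{lemma}\label{plane}
Let $d=2$ and let $w\in\D$ be a probability density. For every sufficiently small $c>0$, the operators $\wh H_0-cw_r$ converge to $\wh H_0$ in the norm resolvent sense as $r\downarrow0$.
\end{lemma}

\begin{proof}
Let $v=\sqrt w$, and let $G$ be the convolution kernel of $\wh G=(\wh H_0+1)^{-1}$. After scaling, the Birman--Schwinger formula reads
$$
(\wh H_0-cw_r+1)^{-1}-\wh G=c\,\wh A_r^*(1-c\wh M_r)^{-1}\wh A_r ,
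$$
provided the inverse on the right exists. Here $(\wh A_rg)(x)=v(x)(\wh Gg)(rx)$, and $\wh M_r$ has kernel $v(x)G(r(x-y))v(y)$. Since $\H^2$ embeds in a H\"older space, $\wh A_r$ tends in norm to the operator $g\mapsto(\wh Gg)(0)\,v$.

The logarithmic expansion of $G$ gives $\wh M_r=\ell_r\,v\otimes v+\wh K_r$, where $\ell_r\to\infty$ and the s.a. operators $\wh K_r$ are uniformly bounded. For small $c$, the operator $\wh T_r=1-c\wh K_r$ lies between $1/2$ and $3/2$. The rank one inversion formula then shows that $(1-c\wh M_r)^{-1}$ exists and is uniformly bounded for small $r$, and that
$$
(1-c\wh M_r)^{-1}v=\frac{\wh T_r^{-1}v}{1-c\,\ell_r\,(v,\wh T_r^{-1}v)}\longrightarrow0 .
$$
So the difference of the resolvents tends to zero.
\end{proof}

The second construction produces Dirichlet conditions on the line from potentials that tend to zero in $\D'$. Arrays of three strong $\delta$ potentials were used for another purpose in \cite{ENZ}. For $h>0$ put
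$$
Z_{x,h}=h^{-3/2}\big(\delta_{x-h}-2\delta_x+\delta_{x+h}\big).
$$
Then $|\langle Z_{x,h},\phi\rangle|\le h^{1/2}\|\phi''\|_\infty$.

\begin{lemma}\label{walls}
Let $d=1$. Let $U_n$ be uniformly bounded regular potentials, supported in a common interval, with $U_n\to U$ a.e. Let $x_{n,j}\to x_j$, $j=1,\dots,M$, with distinct limits. Let $a_{n,j}$ be bounded real numbers and $0<h_n\to0$. Then the operators defined by the forms of
$$
U_n+\sum_j\big(a_{n,j}\delta_{x_{n,j}}+Z_{x_{n,j},h_n}\big)
$$
converge in the norm resolvent sense to $\wh H_0+U$ with Dirichlet conditions at $x_1,\dots,x_M$.
\end{lemma}

\begin{proof}
Write $h=h_n$, and write the singular part of the potential as $\sum_y\alpha_y\delta_y$. For large $n$, the $3M$ points $y$ are at mutual distance at least $h$, and $|\alpha_y|\ge h^{-3/2}/2$. Let $g_n\rightharpoonup g$, and let $\psi_n$ be the image of $g_n$ under the resolvent at $i$. Then $\|\psi_n\|\le C$.

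Test the equation with the piecewise linear function that equals $1$ at $y$ and vanishes outside $(y-h,y+h)$. This gives
$$
|\alpha_y|\,|\psi_n(y)|\le C\big(h^{-1/2}\|\psi_n'\|+1\big).
$$
Testing with $\psi_n$ itself, we get
$$
\|\psi_n'\|^2\le C+\sum_y|\alpha_y|\,|\psi_n(y)|^2\le C+Ch^{1/2}\|\psi_n'\|^2 .
$$
So $\psi_n$ is bounded in $\H^1$, and $|\psi_n(y)|\le Ch$. Every weak limit point $\psi$ vanishes at the points $x_j$ and solves $-\psi''+(U-i)\psi=g$ elsewhere. It is thus the solution of the Dirichlet problem, and Lemma \ref{criterion} applies.
\end{proof}

We are now ready to answer (Q1).

\begin{theorem}\label{MainA}
A distribution $V\in\E'$ has a convergent regularization iff:

(1) for $d=1$, $V$ is locally discrete;

(2) for $d=2$, $V+c\sum_{p\in P}\delta_p$ is semibounded for some $c\ge0$ and some finite set $P$;

(3) for $d\ge3$, $V$ is semibounded and locally discrete.

\noindent In that case $V$ is semibounded outside some finite set $P$. For every such $P$ there is a regularization by smooth potentials that converges to $\wh H_{V,P}$.
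\end{theorem}

\begin{proof}
Necessity is Theorem \ref{necessary}. For sufficiency, fix a probability density $\rho\in\D(B(0,1))$. Recall that for $d\ge2$ the operator $\wh H_{V,P}$ does not depend on $P$.

\smallskip
{\it The case $d\ge3$.} By Theorem \ref{mollify}, the family $V*\rho_\ep$ converges to $\wh H_V$.

\smallskip
{\it The case $d=2$.} Let $V_0=V+c\sum_{p\in P}\delta_p$ be semibounded. By Corollary \ref{low} and Theorem \ref{mollify}, the family $V_0*\rho_\ep$ converges to $\wh H_{V_0}=\wh H_{V,P}$. We remove the Dirac masses in finitely many small steps.

For regular potentials $W$ and $U$, the resolvent identity gives
$$
\wh R_{W+U}-\wh R_W=(1-\wh R_{W+U}W)\big(\wh R_U-(\wh H_0-i)^{-1}\big)(1-W\wh R_W),
$$
and both outer factors have norm at most $1+\|W\|_\infty$. Let $(V_\ep)$ be a convergent regularization of some distribution, and let $c'>0$ be small. By Lemma \ref{plane}, we can choose a continuous function $0<r(\ep)\le\ep$ so small that adding $-c'w_{r(\ep)}(\cdot-p)$ to $V_\ep$ changes the resolvent by at most $\ep$. This subtracts $c'\delta_p$ from the distribution and leaves the limit operator unchanged.

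\smallskip
{\it The case $d=1$.} By Lemma \ref{finite}, $V$ is semibounded outside a finite set $P$. Put $U_\ep=V*\rho_\ep$. Since $V$ has finite order, $\|U_\ep\|_\infty\le C\ep^{-m}$ for some integer $m\ge1$. We consider only $\ep$ so small that the intervals $J_p=[p-2\ep,p+2\ep]$, $p\in P$, are disjoint, and rescale the parameter at the end. Let $\Omega_\ep$ be the complement of their union.

In each $J_p$ take $m+1$ equally spaced points, including the endpoints, and call the set of all these points $X_\ep$. For $x\in X_\ep\cap J_p$, let $L_x$ be the corresponding Lagrange polynomial and put $a_x=\int_{J_p}U_\ep L_x$. The interpolation error of a test function on $J_p$ is $O(\ep^{m+1})$. Therefore
$$
W_{\ep,h}=U_\ep\mathbf 1_{\Omega_\ep}+\sum_{x\in X_\ep}\big(a_x\delta_x+Z_{x,h}\big)
$$
tends to $V$ in $\D'$ as $\ep,h\to0$.

Let $\wh D_\ep$ be the operator $\wh H_0+U_\ep\mathbf 1_{\Omega_\ep}$ with Dirichlet conditions on $X_\ep$. It is the direct sum of the Dirichlet realization in $\Omega_\ep$ and of free Dirichlet operators on intervals of length $4\ep/m$. The resolvents of the latter have norm $O(\ep^2)$. By Theorem \ref{mollify}, $\wh D_\ep\to\wh H_{V,P}$ in the norm resolvent sense.

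By Lemma \ref{walls}, the resolvent for $W_{\ep,h}$ tends to that of $\wh D_{\ep_0}$ as $(\ep,h)\to(\ep_0,0)$, for each $\ep_0>0$. The convergence as $h\downarrow0$ is thus uniform for $\ep$ in compact intervals. So there is a continuous function $0<h(\ep)\le\ep$ for which the resolvents of $W_{\ep,h(\ep)}$ and $\wh D_\ep$ differ by at most $\ep$.

The path $\ep\mapsto W_{\ep,h(\ep)}$ is continuous in $\H^{-1}$. Mollifications converge uniformly on compact subsets of $\H^{-1}$, and the resolvent is a norm continuous function of the potential in $\H^{-1}$ \cite{HM,SS}. We can therefore choose a continuous $0<\sigma(\ep)\le\ep$ such that
$$
V_\ep=W_{\ep,h(\ep)}*\rho_{\sigma(\ep)}
$$
differs from $W_{\ep,h(\ep)}$ by at most $\ep$, both in $\H^{-1}$ and in the norm of the resolvents. This is the required regularization.
\end{proof}

Other regularizations of $V$ may have other limits. For instance, the point interactions in $\RE^3$ arise from regularizations of $V=0$ \cite{AGHH}. The intrinsic operators are singled out by the following extremal property.

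\begin{theorem}\label{largest}
If a regularization of $V$ converges to a s.a. operator $\wh L$, then $\wh L$ is bounded below, and $\wh L\le\wh H_{V,P}$ in the sense of forms for some finite set $P$. In particular, for $d\ge2$ the intrinsic operator is the largest of all the limits.
\end{theorem}

\begin{proof}
By Lemma \ref{flow}, there is a sequence $W_n=V_{\ep_n}$, $\ep_n\downarrow0$, with $N(W_n,E)=k$. Passing to a subsequence, we may assume that $N(W_n,E,B)$ is eventually constant for each ball $B$ with rational center and radius. Let $P$ be the set of points for which this constant is positive on all such balls containing them. By superadditivity, $P$ has at most $k$ points. By \eqref{IMS}, the forms $q_{W_n}$ are uniformly bounded below on $\D(\Xi)$ for every $\Xi\Subset\RE^d\setminus P$. Enlarge $P$ so that $V$ is semibounded outside it.

Norm resolvent convergence implies that $\wh L$ has at most $k$ spectral points below $E$. Fix $E_0<E$ below its spectrum. Let $\lambda_{n,j}$ be the eigenvalues of $\wh H_n=\wh H_0+W_n$ below $E_0$, and $\phi_{n,j}$ the orthonormal eigenfunctions. There are at most $k$ of them, and $\lambda_{n,j}\to-\infty$. For real $\chi\in\D(\RE^d\setminus P)$ we have
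$$
q_{W_n}(\chi\phi_{n,j})=\lambda_{n,j}\|\chi\phi_{n,j}\|^2+\|\phi_{n,j}\nabla\chi\|^2 ,
$$
so $(|\lambda_{n,j}|-C)\|\chi\phi_{n,j}\|^2\le\|\phi_{n,j}\nabla\chi\|^2$. Using two nested cutoffs, we get $\|\chi\phi_{n,j}\|^2=O(\lambda_{n,j}^{-2})$.

Let $f\in\D(\RE^d\setminus P)$ and $M>0$. Choose a continuous $g\ge0$ of compact support with $g(\lambda)=\max(M-\lambda,0)$ for $\lambda\ge E_0$. By the spectral theorem,
$$
\big(f,(M-g(\wh H_n))f\big)\le q_{W_n}(f)+\sum_j(M+|\lambda_{n,j}|)\,|(f,\phi_{n,j})|^2=q_V(f)+o(1).
$$
Hence $(f,\min(\wh L,M)f)\le q_V(f)$. Letting $M\to\infty$, we see that the form of $\wh L$ is at most $q_V$ on $\D(\RE^d\setminus P)$. Being lower semicontinuous, it is at most $\bar q$.
\end{proof}

\section{Independence of the mollifier}

We turn to (Q2). If every $\delta$-sequence gives a limit, then all the limits coincide, because two sequences can be interlaced. Existence for all mollifiers is thus the same as independence of the mollifier.

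\subsection{Norm resolvent convergence}

\begin{lemma}\label{upgrade}
If $N(V,E)<\infty$ for some $E$, and $tV$ is semibounded for some $t>0$, then $V$ is semibounded.
\end{lemma}

\begin{proof}
For $d=1$ this follows from Corollary \ref{low}. Let $d\ge2$. Since $tV$ is semibounded, $q_V(g)\ge-C\|g\|_{\H^1}^2$ for all $g\in\D$. By Lemma \ref{finite}, $V$ is semibounded outside a finite set. In \eqref{cut}, the first term is then at least $-C\|f\|^2$, and the second has nonnegative lower limit.
\end{proof}

\begin{theorem}\label{MainB}
For $V\in\E'$, the following statements are equivalent:

(i) $\wh R_{V*\rho_n}$ converges in norm for every $\delta$-sequence $(\rho_n)$.

(ii) $V$ is semibounded and locally discrete.

(iii) $V$ is semibounded, and $\wh H_0+V*\rho_n\to\wh H_V$ in the norm resolvent sense for every approximate identity $(\rho_n)$.

\noindent For $d=1$ they hold iff $V\in\H^{-1}$. For $d=2$ they hold iff $V$ is semibounded. For $d\ge3$ they hold iff $V$ has a convergent regularization.
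\end{theorem}

\begin{proof}
Theorem \ref{mollify} shows that (ii) implies (iii), and (iii) obviously implies (i). The last three assertions follow from (ii), Corollary \ref{low} and Theorem \ref{MainA}.

Assume (i), and let $\wh R$ be the common limit. Let $\M_\ep$ be the convex set of probability densities in $\D(B(0,\ep))$. Then $\sup_{\rho\in\M_\ep}\|\wh R_{V*\rho}-\wh R\|\to0$ as $\ep\downarrow0$. By Lemma \ref{flow}, there are $\ep>0$, $E<0$ and $k$ such that
\begin{equation}\label{constant}
N(V*\rho,E)=k \quad\text{for all }\rho\in\M_\ep .
\end{equation}
Hence $N(V,E)\le k$, and $V$ is locally discrete by Theorem \ref{necessary}. In view of Lemma \ref{upgrade}, it remains to prove that $tV$ is semibounded for some $t>0$.

Suppose not. For $t>0$, let $P_t$ be the set of points having no neighborhood on which $tV$ is semibounded. It is a closed subset of $\supp V$, and it is not empty by (b). For $t<t'$, the form $q_{tV}$ is a convex combination of $q_{t'V}$ and $\|\nabla f\|^2$, so $P_t\subset P_{t'}$. By compactness, some point $p$ lies in every $P_t$.

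Choose disjoint balls $B_1,\dots,B_{k+1}\subset B(0,\ep)$, with centers $y_1,\dots,y_{k+1}$. We construct densities $\sigma_j\in\M_\ep$ and functions $f_j\in\D(p+B_j)$ such that
\begin{equation}\label{negative}
q_{V*\sigma_j}(f_i)<E\|f_i\|^2 \quad , \quad 1\le i\le j .
\end{equation}
Start with any $\sigma_0\in\M_\ep$. Given $\sigma_j$, consider
$$
U=(1-t)\,V*\sigma_j+t\,V(\cdot-y_{j+1}).
$$
For small $t>0$, the inequalities \eqref{negative} remain true with $U$ in place of $V*\sigma_j$. Fix such a $t<1$. Since $V*\sigma_j$ is bounded and $p\in P_t$, there is $f_{j+1}\in\D(p+B_{j+1})$ with $q_U(f_{j+1})<E\|f_{j+1}\|^2$. Now $U$ is the convolution of $V$ with $(1-t)\sigma_j+t\delta_{y_{j+1}}$. Replacing the Dirac measure by a sufficiently narrow smooth density preserves these finitely many strict inequalities, and defines $\sigma_{j+1}$.

The functions $f_1,\dots,f_{k+1}$ have disjoint supports. So $N(V*\sigma_{k+1},E)\ge k+1$, which contradicts \eqref{constant}.
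\end{proof}

If the mollifiers may change sign, we obtain exactly the class that was described by capacitary conditions in \cite{MV2}.

\begin{corollary}\label{signed}
The resolvents $\wh R_{V*\rho_n}$ converge in norm for all real sequences $\rho_n\in\D$ with $\int\rho_n=1$, bounded $\L^1$ norms and supports shrinking to the origin, iff $V$ has form bound zero relative to $\wh H_0$.
\end{corollary}

\begin{proof}
If the form bound is zero, then $V$ defines a compact operator $\H^1\to\H^{-1}$, since its support is compact. Its translates then depend norm continuously on the translation. So $V*\rho_n\to V$ in this operator norm, and the resolvents converge.

Conversely, fix $s\in\RE$. The real functions in $\D(B(0,\ep))$ with integral one and $\L^1$ norm at most $2+|s|+|1-s|$ form a convex set. As before, \eqref{constant} holds on this set for suitable $\ep$, $E$ and $k$. The preceding construction also works with small negative $t$, so both $tV$ and $-tV$ are semibounded for some $t>0$.

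Take $\rho=s\rho_1+(1-s)\rho_0$ with $\rho_0,\rho_1\in\M_\ep$, and let $\rho_1\to\delta$. We get $N(sV+(1-s)V*\rho_0,E)\le k$, and hence $N(sV,E')<\infty$ for some $E'$. By Lemma \ref{upgrade}, $sV$ is semibounded. This holds for all real $s$, which means that the form bound is zero.
\end{proof}

\subsection{Weak resolvent convergence on the line}

For general approximate identities, whose supports need not shrink, the threshold $\H^{-1}$ does not depend on the operator topology.

\begin{theorem}\label{weak}
Let $d=1$. If $\wh R_{V*\rho_n}$ converges weakly for every approximate identity $(\rho_n)$, then $V\in\H^{-1}$.
\end{theorem}

\begin{proof}
Suppose that $V\notin\H^{-1}$. Write $V=U'+\varphi$ with $U\in\E'$ and real $\varphi\in\D$, so that $U\notin\L^2$. Fix a $\delta$-sequence $(\rho_n)$, and let $I$ be an open half-line $(x_0,\infty)$ on which all $V*\rho_n$ vanish. We have $t_n=\|U*\rho_n\|^{-1}\to0$. For a fixed large $y$, consider, for large $n$, the approximate identity
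$$
\sigma_n=(1-t_n)\rho_n+t_n\rho_n(\cdot-y).
$$
On $I$ we have $V*\sigma_n=u_n'+b_n$, where $\|b_n\|_\infty\to0$ and $u_n=t_n(U*\rho_n)(\cdot-y)$. The functions $u_n$ have norm one, tend weakly to zero, and are supported in a fixed compact set $K\subset I$. So $F_n(x)=\int_{-\infty}^xu_n$ tends to zero uniformly. Along a subsequence, $u_n^2\,dx$ tends to a probability measure $\nu$ on $K$.

Choose $\phi\in\D(I)$ equal to $1$ on $K$, and put $g=-\phi''-i\phi$. Then $\wh R_{V*\rho_n}g=\phi$ for all $n$. Interlacing the two sequences, we find that $\psi_n=\wh R_{V*\sigma_n}g\rightharpoonup\phi$. On $I$, the functions $v_n=e^{-F_n}\psi_n$ solve
$$
-(e^{2F_n}v_n')'=e^{2F_n}(u_n^2-b_n+i)v_n+e^{F_n}g .
$$
They are bounded in $\L^2$, and the coefficient on the right is bounded in $\L^1_\loc$. Test with $\chi^2\overline{v_n}$, for real $\chi\in\D(I)$, and use $\|\chi v_n\|_\infty^2\le\|\chi v_n\|\,\|(\chi v_n)'\|$. This shows that $v_n$ is bounded in $\H^1_\loc(I)$, so $v_n\to\phi$ locally uniformly. In the limit, $-\phi''=\phi\nu+i\phi+g$. Hence $\phi\nu=0$, which is false.
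\end{proof}

\section{The $\delta$ and $\delta'$ potentials}

In this section we apply the previous results to distributions supported on points and on submanifolds.

\begin{corollary}
Let $V\in\E'$ have finite support.

(1) If $d=1$, then $V$ has a convergent regularization. All its mollifications converge iff $V$ is a linear combination of Dirac measures.

(2) If $d=2$, then $V$ has a convergent regularization iff it is a linear combination of Dirac measures. All its mollifications converge iff, in addition, the coefficients are nonnegative.

(3) If $d\ge3$, either property holds iff $V$ is a linear combination of Dirac measures with nonnegative coefficients.
\end{corollary}

\begin{proof}
The form $\langle V,|f|^2\rangle$ has finite rank, so $V$ is locally discrete. By Theorems \ref{MainA} and \ref{MainB}, it suffices to decide when a distribution of finite support is semibounded.

If $V$ is semibounded and $\phi\in\D$, then \eqref{ric} gives
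$$
\langle V,\phi((\cdot-p)/r)\rangle=O(r^{d/2-1}+1)=O(r^{-1/2}) \quad\text{as } r\downarrow0 .
$$
This excludes derivatives of $\delta_p$. On the line, every combination of Dirac measures is in $\H^{-1}$. For $d\ge2$, let $\theta_r$ be as in (c) for the single point $p$. Then $q_V(\sin\theta_r)$ tends to the coefficient of $\delta_p$, while $\|\sin\theta_r\|\to0$. So the coefficients must be nonnegative, and this is clearly sufficient.
\end{proof}

In particular, no regularization of an attractive $\delta$ potential converges in $\RE^3$. Some renormalization of the coupling, such as that of \cite{BF}, cannot be avoided by a better choice of the shape of the potentials.

On the line, the regularizations in (1) cannot be of the form $V*\rho_\ep$ if $V$ has order $n\ge2$ at some point $p$. Indeed, near $p$,
$$
V*\rho_\ep=\ep^{-n-1}\big(c\,\rho^{(n)}((x-p)/\ep)+O(\ep)\big) \quad , \quad c\ne0 ,
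$$
and $c\rho^{(n)}$ is negative on some interval. The index then grows at least like $\ep^{(1-n)/2}$, which is incompatible with Lemma \ref{flow}. Thus the potentials $a\delta+b\delta'$ studied in \cite{DJP}, whose scaled approximations converge by \cite{Gol}, are the only distributions supported at the origin for which $V*\rho_\ep$ can converge. For $b\ne0$, Theorem \ref{MainB} shows that no single operator is the limit of all their mollifications.

The $\delta'$ potential has no counterpart of this kind in higher dimensions.

\begin{corollary}
Let $d\ge2$, let $S$ be a compact smooth submanifold of positive dimension without boundary, and let $\delta_S$ be its surface measure. There is no convergent regularization of $V$ in either of the following cases:

(1) $S$ is an oriented hypersurface and $\langle V,\phi\rangle=-b\int_S\partial_n\phi$, with $b\in\RE\setminus\{0\}$.

(2) $S$ has codimension at least two and $V=-b\,\delta_S$, with $b>0$.
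\end{corollary}

\begin{proof}
By Theorem \ref{necessary}, it is enough to show that $V$ is not semibounded near any point of $S$. Let $g$ be a real test function, supported near such a point, with $\int_Sg^2>0$.

In case (1), let $s$ be the signed distance to $S$. Take a real $\zeta\in\D(\RE)$ with $\zeta(0)=0$ and $\zeta'(0)=1$. The functions $f_r=g\,(1+b\,r^{1/2}\zeta(s/r))$ are bounded in $\H^1$, while
$$
\langle V,f_r^2\rangle=-2b^2r^{-1/2}\int_Sg^2+O(1)\longrightarrow-\infty .
$$

In case (2), the set $S$ is polar. So there are test functions $\chi_n$, equal to $1$ on $S$, that tend to zero in $\H^1$. Then $\|g\chi_n\|\to0$, while $q_V(g\chi_n)\to-b\int_Sg^2<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden: {\it Solvable Models in Quantum Mechanics}, 2nd ed. (AMS Chelsea, 2005).

\bibitem{BEHL} J. Behrndt, P. Exner, M. Holzmann, V. Lotoreichik: Approximation of Schr\"odinger operators with $\delta$-interactions supported on hypersurfaces, {\it Math. Nachr.} {\bf 290} (2017) 1215--1248.

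\bibitem{BF} F.A. Berezin, L.D. Faddeev: Remark on the Schr\"odinger equation with singular potential, {\it Dokl. Akad. Nauk SSSR} {\bf 137} (1961) 1011--1014.

\bibitem{CFKS} H.L. Cycon, R.G. Froese, W. Kirsch, B. Simon: {\it Schr\"odinger Operators} (Springer, 1987).

\bibitem{DJP} N.C. Dias, C. Jorge, J.N. Prata: One-dimensional Schr\"odinger operators with singular potentials: A Schwartz distributional formulation, arXiv:1601.02308 (2016).

\bibitem{ENZ} P. Exner, H. Neidhardt, V. Zagrebnov: Potential approximations to $\delta'$: an inverse Klauder phenomenon with norm-resolvent convergence, {\it Comm. Math. Phys.} {\bf 224} (2001) 593--612.

\bibitem{FST} M. Fukushima, K. Sato, S. Taniguchi: On the closable parts of pre-Dirichlet forms and the fine supports of underlying measures, {\it Osaka J. Math.} {\bf 28} (1991) 517--535.

\bibitem{Gol} Y. Golovaty: Schr\"odinger operators with $(\alpha\delta'+\beta\delta)$-like potentials: norm resolvent convergence and solvable models, arXiv:1201.2610 (2012).

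\bibitem{GH} Y.D. Golovaty, R.O. Hryniv: Norm resolvent convergence of singularly scaled Schr\"odinger operators and $\delta'$-potentials, {\it Proc. Roy. Soc. Edinburgh A} {\bf 143} (2013) 791--816.

\bibitem{GNS} A. Grigor'yan, N. Nadirashvili, Y. Sire: A lower bound for the number of negative eigenvalues of Schr\"odinger operators, {\it J. Differential Geom.} {\bf 102} (2016) 395--408.

\bibitem{GNY} A. Grigor'yan, Y. Netrusov, S.-T. Yau: Eigenvalues of elliptic operators and geometric applications, {\it Surveys in Differential Geometry} {\bf 9} (2004) 147--217.

\bibitem{HS} I.W. Herbst, A.D. Sloan: Perturbation of translation invariant positivity preserving semigroups on $L^2(\RE^N)$, {\it Trans. Amer. Math. Soc.} {\bf 236} (1978) 325--360.

\bibitem{HM} R.O. Hryniv, Y.V. Mykytyuk: 1-D Schr\"odinger operators with periodic singular potentials, {\it Methods Funct. Anal. Topology} {\bf 7}, no. 4 (2001) 31--42.

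\bibitem{JMV} B.J. Jaye, V.G. Maz'ya, I.E. Verbitsky: Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type, {\it J. Anal. Math.} {\bf 118} (2012) 577--621.

\bibitem{KPST} T. Kappeler, P. Perry, M. Shubin, P. Topalov: The Miura map on the line, {\it Int. Math. Res. Not.} (2005), no. 50, 3091--3133.

\bibitem{LP} V. Lotoreichik, O. Post: Convergence of Schr\"odinger operators on domains with scaled resonant potentials, {\it Rev. Mat. Iberoam.} {\bf 42} (2026) 1531--1554.

\bibitem{MV1} V.G. Maz'ya, I.E. Verbitsky: The Schr\"odinger operator on the energy space: boundedness and compactness criteria, {\it Acta Math.} {\bf 188} (2002) 263--302.

\bibitem{MV2} V.G. Maz'ya, I.E. Verbitsky: Infinitesimal form boundedness and Trudinger's subordination for the Schr\"odinger operator, {\it Invent. Math.} {\bf 162} (2005) 81--136.

\bibitem{Mosco} U. Mosco: Composite media and asymptotic Dirichlet forms, {\it J. Funct. Anal.} {\bf 123} (1994) 368--421.

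\bibitem{Ober} M. Oberguggenberger: {\it Multiplication of Distributions and Applications to Partial Differential Equations} (Longman, 1992).

\bibitem{SS} A.M. Savchuk, A.A. Shkalikov: Sturm--Liouville operators with singular potentials, {\it Math. Notes} {\bf 66} (1999) 741--753.

\bibitem{Simon} B. Simon: A canonical decomposition for quadratic forms with applications to monotone convergence theorems, {\it J. Funct. Anal.} {\bf 28} (1978) 377--385.

\bibitem{Zol} A.V. Zolotaryuk, Y. Zolotaryuk: Controlling a resonant transmission across the $\delta'$-potential: the inverse problem, {\it J. Phys. A} {\bf 44} (2011) 375305.

\end{thebibliography}

\end{document}
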